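\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Regularizations of piecewise smooth systems with unique stable sliding: a complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Filippov's convention does not determine the sliding motion along an intersection of $k\ge2$ switching manifolds. A regularization selects sliding velocities through the stable equilibria and stable periodic orbits of its layer problem. We determine all monotone regularizations by partitions of unity for which this selection is single-valued for every system. For $k\ge3$ there are none. For $k=2$ they are exactly those with Gibbs (softmax) weights. In particular, among double regularizations of Sotomayor--Teixeira or sigmoid type, only $\tanh$ gives unique stable sliding, and only $\tanh$ never creates a saddle-node bifurcation of limit cycles in the layer. We also show that every generic planar two-fold of type $II_2$ or $VI_3$ has a regularization with at most one nearby periodic orbit. Saddle-node bifurcations are therefore not a necessary consequence of regularizing such a two-fold, which answers a question of Kristiansen and Hogan.
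\end{abstract}

\section{Introduction}

A piecewise smooth (PWS) system is usually an idealization of a smooth system with steep transitions. Along a single switching manifold, attracting sliding survives this idealization: every monotone regularization in the sense of Sotomayor and Teixeira \cite{ST} recovers Filippov's sliding vector field \cite{Fil}. At singularities the choice of regularization matters. Kristiansen and Hogan \cite{KH} showed that, at a planar two-fold, the transition function can change the criticality of a Hopf bifurcation and produce saddle-node bifurcations of limit cycles that the PWS system does not have; see also \cite{BLS,HK}. They ended by asking whether such bifurcations are unavoidable, and by pointing to other PWS systems and other regularizations.

These questions are most pressing where switching manifolds intersect. There Filippov's convention gives a continuum of sliding velocities, and regularization is used to \emph{define} the motion. An additional attractor then means an additional macroscopic velocity. For two manifolds, bilinear regularizations were studied by Alexander and Seidman \cite{AS}, Dieci and Guglielmi \cite{DG}, Jeffrey \cite{Jef} and Guglielmi and Hairer \cite{GH}, and with Hill functions by Plahte and Kj{\o}glum \cite{PK}. Kaklamanos and Kristiansen \cite{KK} proved that the layer problem of a bilinear regularization has at most one stable \emph{equilibrium}. However, the layer problem can also have limit cycles, and its dynamics depends on the transition functions \cite{AEG,DE,KK}. Regularization by convolution, which is not bilinear in general, is studied in \cite{BPS}.

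In this paper we treat the regularization as the unknown. We ask which regularizations give at most one stable sliding velocity for \emph{every} PWS system. We allow general monotone partitions of unity, with no product structure, symmetry or analyticity. The answer is rigid. In codimension two, uniqueness forces one explicit finite-dimensional family of weights. In higher codimension it is impossible.

The main work is the proof that all other regularizations fail. The proof that the exceptional family succeeds rests on classical ideas. After M\"obius changes of variables, its layer problem is generically a cubic system with four invariant lines. Uniqueness of the limit cycle for such systems is due to Zegeling and Kooij \cite{ZK,Koo}, by reduction to Li\'enard form. We give a direct proof along these lines, using the comparison argument of Zhang \cite{Zha}, in a form that also applies to the two-fold.

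In section~\ref{sec:pre} we define regularizations and sliding modes, and in section~\ref{sec:main} we state the results. Section~\ref{sec:cycles} proves uniqueness for exponential weights. Section~\ref{sec:eq} derives the obstructions that come from equilibria, and section~\ref{sec:rigid} those that come from limit cycles. The two-fold is treated in section~\ref{sec:twofold}. Section~\ref{sec:concl} discusses the scope of the results.

\section{Preliminaries}\label{sec:pre}

Use coordinates $(q,\zeta)\in\R^{n-k}\times\R^k$ in which the switching manifolds are $\{\zeta_j=0\}$, $j=1,\dots,k$. Their intersection is $\Lambda=\{\zeta=0\}$. For $\sigma\in\{-1,1\}^k$, the PWS system is given on the orthant $\{\sigma_j\zeta_j>0\text{ for all }j\}$ by a smooth vector field $X^\sigma$, defined in a neighbourhood of $\Lambda$.

\subsection{Regularizations}
We consider
\begin{equation}\label{eq:Xeps}
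X_\epsilon(q,\zeta)=\sum_\sigma\lambda_\sigma(\zeta/\epsilon)\,X^\sigma(q,\zeta),\qquad\epsilon>0 .
\end{equation}

\begin{definition}\label{def:reg}
A \emph{regularization} is a family $\lambda=(\lambda_\sigma)$ of nonnegative $C^1$ functions on $\R^k$, with sum $1$, such that:
\begin{itemize}
\item[(R1)] $\lambda_\sigma(z/\epsilon)\to1$ as $\epsilon\to0$ for every $z$ in the open orthant $\sigma$;
\item[(R2)] with $p_j=\sum_{\sigma_j=1}\lambda_\sigma$, there is an open set $U\subset\R^k$ on which $\lambda$ is $C^\infty$, $\partial p_j/\partial z_j>0$ for all $j$, and $p=(p_1,\dots,p_k)$ is a diffeomorphism onto $(0,1)^k$.
\end{itemize}
\end{definition}

Condition (R2) is the analogue of the usual assumption $\phi'>0$ on a transition function. There are three main examples.

\emph{Product regularizations} have
\[
\lambda_\sigma(z)=\prod_j\tfrac12\bigl(1+\sigma_j\phi_j(z_j)\bigr).
\]
Here $\phi_j$ is $C^1$ and nondecreasing, has limits $\pm1$, and is $C^\infty$ with $\phi_j'>0$ where $|\phi_j|<1$. This covers Sotomayor--Teixeira functions, $\frac2\pi\arctan$, $\operatorname{erf}$ and $\tanh$. Hill functions correspond to $\tanh$ in logarithmic coordinates.

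\emph{Convolutions} take $\lambda_\sigma$ to be the indicator function of the orthant $\sigma$ convolved with a probability density of Schwartz class. We assume that each marginal density is positive exactly on an interval.

\emph{Gibbs regularizations} have
\begin{equation}\label{eq:gibbs}
\lambda_\sigma(z)=\frac{c_\sigma\exp\bigl(\sum_j\theta_j\sigma_jz_j\bigr)}{\sum_{\sigma'}c_{\sigma'}\exp\bigl(\sum_j\theta_j\sigma'_jz_j\bigr)},\qquad c_\sigma>0,\quad\theta_j>0 .
\end{equation}
In this case $p$ is the moment map of an exponential family, and (R2) holds with $U=\R^k$.

\subsection{Sliding modes}
Fix $q$ and write $X^\sigma(q,0)=(T_\sigma,w_\sigma)\in\R^{n-k}\times\R^k$. Put $z=\zeta/\epsilon$ in \eqref{eq:Xeps}, pass to the fast time and let $\epsilon\to0$. This gives the \emph{layer problem}
\begin{equation}\label{eq:layer}
\dot z=W(z)=\sum_\sigma\lambda_\sigma(z)\,w_\sigma .
\end{equation}
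Let $V$ be the linear span of the functions $\lambda_\sigma$. It contains $1,p_1,\dots,p_k$, and it has dimension $2^k$ by (R1). The layer problems are exactly the vector fields $W\in V^k$. In particular, if $W$ is a layer problem, then so is $BW$ for any constant matrix $B$.

A \emph{stable mode} is an asymptotically stable equilibrium or periodic orbit of \eqref{eq:layer}. Its \emph{mean weights} $\bar\lambda_\sigma$ are the time averages of $\lambda_\sigma$ along it. They satisfy $\sum\bar\lambda_\sigma w_\sigma=0$, so $\sum\bar\lambda_\sigma T_\sigma$ is a Filippov sliding velocity on $\Lambda$. If the mode is hyperbolic, this is the limiting velocity of the solutions of \eqref{eq:Xeps} that start in its basin \cite{Fen,PR}. That classical fact motivates the next definition, but is not used in the proofs.

\begin{definition}
A regularization is \emph{unambiguous} if, for every choice of $(w_\sigma)$, all stable modes have the same mean weights. It is \emph{robustly ambiguous} if, for some $(w_\sigma)$, there are two hyperbolic stable modes with different mean weights.
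\end{definition}

In the second case, for $n>k$, an open set of PWS systems has two different stable sliding velocities at the same point of $\Lambda$.

\section{Main results}\label{sec:main}

\subsection{Intersections}

\begin{theorem}\label{thm:class}
Let $\lambda$ be a regularization of an intersection of $k$ switching manifolds.
\begin{itemize}
\item[(a)] If $k=1$, then $\lambda$ is unambiguous.
\item[(b)] If $k=2$, then $\lambda$ is unambiguous if and only if it is a Gibbs regularization. Otherwise it is robustly ambiguous.
\item[(c)] If $k\ge3$, then $\lambda$ is robustly ambiguous.
\end{itemize}
\end{theorem}

Part (a) is Filippov's convention. If the two values $w_\sigma$ differ, then $\sum\bar\lambda_\sigma w_\sigma=0$ determines $\bar\lambda$; if they agree, there is no stable mode. The sufficiency in (b) holds in the following stronger form. A \emph{limit cycle} means an isolated periodic orbit.

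\begin{theorem}\label{thm:gibbs}
For $k=2$, every layer problem of a Gibbs regularization has at most one stable mode and at most one limit cycle. If a limit cycle exists, it is hyperbolic.
\end{theorem}

For the regularizations used in practice, the dichotomy is as follows.

\begin{corollary}\label{cor:product}
For a product regularization with $k=2$, the following are equivalent:
\begin{itemize}
\item[(i)] it is unambiguous;
\item[(ii)] no family of its layer problems has a saddle-node bifurcation of limit cycles;
\item[(iii)] $\phi_j(s)=\tanh(\theta_js+s_j)$ for some $\theta_j>0$ and $s_j\in\R$, $j=1,2$.
\end{itemize}
A convolution with $k=2$ is unambiguous if and only if its kernel is a multiple of $\prod_j\operatorname{sech}^2(\theta_jz_j+s_j)$.
\end{corollary}

\subsection{Two-folds}
Let $X^\pm(x,y,\mu)$ be smooth planar vector fields, defined near the origin and acting on $\pm y>0$. Suppose that at $x=y=\mu=0$
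\begin{equation}\label{eq:twofold}
X_2^\pm=0,\quad\partial_xX_2^\pm\ne0,\quad X_1^+X_1^-<0,\quad\Omega:=\partial_x\det(X^-,X^+)>0 .
\end{equation}
These are the two-folds $II_2$ and $VI_3$, the two cases in which the regularization has a Hopf bifurcation \cite{KH}. For $\mu=0$, the orbits of $X^\pm$ pair the points of $\{y=0\}$ by involutions $x\mapsto-x+A^\pm x^2+O(x^3)$. We call the two-fold \emph{generic} if $A^+\ne A^-$. For $II_2$ this is the condition $\Delta_{II_2}\ne0$ of \cite{KH}.

\begin{theorem}\label{thm:twofold}
For every generic two-fold \eqref{eq:twofold} there are a neighbourhood $\mathcal N$ of the origin and a smooth positive function $\varrho(x,y,\mu,\epsilon)$, defined near $0$, with the following property. For all sufficiently small $|\mu|$ and $\epsilon>0$, the vector field
\[
\tfrac12\bigl(1+\tanh(\varrho y/\epsilon)\bigr)X^++\tfrac12\bigl(1-\tanh(\varrho y/\epsilon)\bigr)X^-
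\]
has at most one periodic orbit in $\mathcal N$, and this orbit is hyperbolic.
\end{theorem}

The neighbourhood is independent of $\epsilon$ and $\mu$. So the bound covers the Hopf cycles together with the crossing or canard cycles of size $O(1)$ in $\mathcal N$. The factor $\varrho$ only changes the function used to define the switching line. Sufficient conditions for uniqueness, in terms of a Melnikov function that depends on the transition function, were given in \cite{BLS}.

\section{Limit cycles for exponential weights}\label{sec:cycles}

\subsection{A Li\'enard system}
The next lemma is a version of Zhang's theorem \cite{Zha}. We include the proof because we need hyperbolicity.

\begin{lemma}\label{lem:zhang}
Let $F>0$ and $g$ be smooth on an open interval $I$, and put $f=F'$. Suppose that $g$ has a single zero $x_0$, that $g'(x_0)>0>f(x_0)$, and that $(f/g)'>0$ on $I\setminus\{x_0\}$. Then
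\begin{equation}\label{eq:lienard}
\dot x=e^v-F(x),\qquad\dot v=-g(x)
\end{equation}
has at most one periodic orbit in $I\times\R$. If it exists, it is hyperbolic and attracting.
\end{lemma}

\begin{proof}
The only equilibrium is a hyperbolic repeller. Suppose that periodic orbits exist. By the Poincar\'e--Bendixson theorem there is an innermost one, $\gamma$, and it attracts from the inside. Let $[x_-,x_+]$ be its projection to the $x$-axis. Then $\gamma$ consists of two graphs over this interval, one on each side of the nullcline $e^v=F(x)$.

Put $m=f(x_-)/g(x_-)$ and $f_1=f-mg$. After multiplication by $e^{-mv}$, the vector field has divergence $-e^{-mv}f_1$. So $f_1$ changes sign in $(x_-,x_+)$. Since $f_1/g$ increases on each side of $x_0$, there is $x_*\in(x_0,x_+)$ such that $f_1<0$ on $(x_-,x_*)$ and $f_1>0$ outside $[x_-,x_*]$.

Take as a section the part of $\{x=x_*\}$ above the nullcline, and let $\gamma$ meet it at $v=v_0$. Let $\Gamma$ be an orbit arc outside $\gamma$ that starts on the section and ends at its first return. Put $J(\Gamma)=\int_\Gamma f_1\,dt$. We compare $J(\Gamma)$ with $J(\gamma)$ in three regions.
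\begin{itemize}
\item In $x\ge x_*$ the contribution is $\int(f_1/g)\,|dv|$, and $f_1/g$ is nonnegative and increasing. The arc of $\Gamma$ covers a larger $v$-interval than that of $\gamma$ and lies to its right. So it contributes more.
\item In $x\le x_-$ the contribution of $\Gamma$ is nonnegative and that of $\gamma$ is zero.
\item In $x_-<x<x_*$ each of the two arcs contributes $\int_{x_-}^{x_*}f_1\,|e^v-F|^{-1}dx$. Here $f_1<0$ and $|e^v-F|$ is larger on $\Gamma$. So $\Gamma$ contributes strictly more.
\end{itemize}
Thus $J(\Gamma)>J(\gamma)$. Now let $\Gamma$ start at $v_0+s$ with $s>0$ small. Over a fixed compact subinterval of $(x_-,x_*)$, its distance from $\gamma$ is bounded below by a positive multiple of $s$. The third comparison then gives
\begin{equation}\label{eq:gain}
J(\Gamma)\ge J(\gamma)+cs,\qquad c>0 .
\end{equation}

On a periodic orbit $\oint g\,dt=0$, so its multiplier is $e^{-J}$. Hence $J(\gamma)\ge0$. Suppose that $J(\gamma)=0$. The return map $\Pi$ then satisfies $\Pi(v)-v=O(s^2)$ at $v=v_0+s$, and
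\[
\Pi'(v)=\frac{e^v-F(x_*)}{e^{\Pi(v)}-F(x_*)}\exp\bigl(-J(\Gamma)+m(\Pi(v)-v)\bigr)\le1-cs+O(s^2)
\]
by \eqref{eq:gain}. So $\Pi''(v_0)<0$, and $\Pi(v)<v$ for $v$ slightly below $v_0$. This contradicts attraction from the inside.

Therefore $J(\gamma)>0$, and every periodic orbit is hyperbolic and attracting. Two such orbits would bound an annulus without equilibria. That annulus would contain a non-attracting periodic orbit, by the Poincar\'e--Bendixson theorem in backward time. So $\gamma$ is unique.
\end{proof}

\subsection{Reduction to Li\'enard form}
Consider
\begin{equation}\label{eq:E}
\dot x=a(x)+b(x)e^y,\qquad\dot y=c(x)+d(x)e^y
\end{equation}
with smooth coefficients, and put
\[
D=ad-bc,\qquad N=ab'-a'b+ad .
\]

\begin{proposition}\label{prop:E}
Suppose that, on an open interval $I$, we have $ab<0$ and $D$ has a single zero $x_0$, with $D'(x_0)>0$. Suppose also that
\[
N/D=\alpha/P+R,
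\]
where $\alpha\in\R$, the functions $P$ and $R$ are smooth on $I$, $P(x_0)=0$ and $P'>0$.
\begin{itemize}
\item[(i)] If $R'$ has no zero, then \eqref{eq:E} has at most one periodic orbit in $I\times\R$. If there is one, then it and the equilibrium are hyperbolic, with opposite stability.
\item[(ii)] If $R$ is constant, then \eqref{eq:E} has no limit cycle in $I\times\R$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $L'=d/b$ and $v=y-L(x)$. Then $\dot v=-D/b$. Division of the vector field by $be^L$ gives \eqref{eq:lienard} with
\[
F=-\frac abe^{-L},\qquad g=\frac{D}{b^2}e^{-L},\qquad f=\frac N{b^2}e^{-L}.
\]
Thus $f/g=\alpha/P+R$. With $m=R(x_0)$ we have
\begin{equation}\label{eq:dulac}
f-mg=\alpha\,g/P+(R-m)g,\qquad g/P>0 .
\end{equation}

(i) The substitution $(x,t)\mapsto(-x,-t)$ preserves the form \eqref{eq:lienard} and reverses the signs of $\alpha$ and $R'$. So assume $R'>0$. If $\alpha\ge0$, then \eqref{eq:dulac} is positive for $x\ne x_0$, and the Dulac function $e^{-mv}$ excludes periodic orbits. If $\alpha<0$, then Lemma~\ref{lem:zhang} applies.

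(ii) If $\alpha\ne0$, the same Dulac function excludes periodic orbits. If $\alpha=0$, then \eqref{eq:lienard} preserves the area form $e^{-mv}dx\wedge dv$, so no periodic orbit is isolated.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gibbs}}
Put $x=2\theta_1z_1$ and $y=2\theta_2z_2$. After multiplication by a positive function, the layer problem is \eqref{eq:E} with $a,b,c,d$ affine in $\chi=e^x$. Hence $D$ and $N$ are polynomials in $\chi$ of degree at most two.

\emph{Equilibria.} At an equilibrium $D=0$, and the Jacobian determinant equals $e^yD'(x)$. If the equilibrium is isolated, then $(b,d)\ne0$ there, since otherwise its whole vertical line consists of equilibria. So it is the only equilibrium on that line. Say $b\ne0$; the case $d\ne0$ is the same. In the local coordinates $x$ and $B=a+be^y$, the two components of \eqref{eq:E} are $B$ and $(d\cdot B-D)/b$. Hence $D\not\equiv0$, and the index is $0$ at a double zero of $D$. At a simple zero the index is $\operatorname{sign}D'$. Since $D$ has at most one zero $x_0$ with $D'(x_0)>0$, at most one equilibrium has index $1$. In particular, at most one is asymptotically stable.

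\emph{Periodic orbits.} A vertical line on which $ab\ge0$ is either invariant or everywhere transverse to the flow. It therefore meets no periodic orbit. So a periodic orbit $\gamma$ lies over an interval on which $ab<0$. It crosses each interior vertical line once above and once below the nullcline $e^y=-a/b$. Every zero of $D$ in this interval thus gives an equilibrium inside $\gamma$, and $D\ne0$ at the endpoints. The indices of these equilibria sum to $1$, so $x_0$ is the only such zero.

All periodic orbits therefore lie in $I\times\R$, where $I$ is the largest open interval about $x_0$ on which $ab<0$ and $D$ has no other zero. Write $D=\ell_0\ell_1$ with $\ell_0=\chi-e^{x_0}$ and $\ell_1$ affine in $\chi$. Then $\ell_1>0$ on $I$, and $P=\ell_0/\ell_1$ satisfies $P'>0$. Since $\ell_0,\ell_1$ form a basis of the affine functions of $\chi$, we can write $N=\alpha\ell_1^2+\beta_0\ell_0\ell_1+\beta_1\ell_0^2$. That is,
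\[
N/D=\alpha/P+\beta_0+\beta_1P .
\]
Proposition~\ref{prop:E} applies. There is at most one limit cycle, and it is hyperbolic. If it attracts, then the only equilibrium of index $1$ repels. \qed

\section{Equilibria of the layer problem}\label{sec:eq}

\begin{lemma}\label{lem:sinks}
Let $k\ge2$. Suppose that $W\in V^k$ has two zeros in $U$ whose Jacobian matrices satisfy $\det J_1\det J_2>0$, and that $J_2$ is not a negative multiple of $J_1$. Then $\lambda$ is robustly ambiguous.
\end{lemma}

\begin{proof}
Distinct points of $U$ have distinct weights by (R2). So it suffices to find $B$ such that $BJ_1$ and $BJ_2$ have only negative eigenvalues. If $M=J_1^{-1}J_2$ is a positive scalar, take $B=-J_1^{-1}$. Otherwise $M$ is not scalar. By Sourour's theorem \cite{Sou}, a nonscalar invertible matrix $M$ over a field is a product $B_1B_2$ of matrices with arbitrarily prescribed eigenvalues in that field, provided that the product of all these eigenvalues is $\det M$. Since $\det M>0$, we may take all $2k$ of them negative. Then $B=B_1^{-1}J_1^{-1}$ gives $BJ_1=B_1^{-1}$ and $BJ_2=B_2$.
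\end{proof}

\subsection{Three or more switching manifolds}
Here the obstruction is topological.

\begin{proof}[Proof of Theorem \ref{thm:class}(c)]
Let $\omega=e^{2\pi i/3}$. Define the multi-affine map $G=(G_1,G_2,u_4,\dots,u_k)$ from $[-1,1]^k$ to $\mathbb C\times\R^{k-2}=\R^k$ by
\[
G_1=\tfrac12(\omega u_2u_3+\omega^2u_3u_1+u_1u_2),\qquad G_2=\tfrac12(u_1+u_2+u_3-u_1u_2u_3),
\]
and take $w_\sigma=G(\sigma)$.

For each facet of the cube, the convex hull of the $w_\sigma$ over its vertices does not contain $0$. Indeed, on $\sigma_1=1$ the pair $(G_1,G_2)$ takes the values $(0,1)$, $(\omega^2,1)$, $(1,1)$ and $(\omega,-1)$. At each of them $\operatorname{Re}(\bar\omega G_1)+\frac34G_2\ge\frac14$. The other facets $\sigma_j=\pm1$ with $j\le3$ follow by cyclic permutation and $u\mapsto-u$. For $j\ge4$ the claim is clear.

Next, $G$ has degree $\pm2$. If $G_1=0$, then $u_1u_2=u_2u_3=u_3u_1$, so $(u_1,u_2,u_3)$ lies on an axis or on the diagonal. It follows that $0$ is the only zero of $G$ in the cube. Write $u_j=t+\operatorname{Re}(\omega^jZ)$ for $j\le3$, with $t\in\R$ and $Z\in\mathbb C$. Then
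\[
G_1=\tfrac38Z^2-\tfrac34t\bar Z,\qquad G_2=\tfrac32t+O\bigl(|(t,Z)|^3\bigr).
\]
On the surface $G_2=0$ we get $G_1=\frac38Z^2+O(|Z|^4)$. So the local degree is $\pm2$.

Now regard $W|_U$ as a function of $u_j=2p_j-1$, $j=1,\dots,k$. When $u$ is near a facet, both $W(u)$ and $G(u)$ are near the convex hull belonging to that facet. So the zeros of the linear homotopy between $W$ and $G$ stay in a compact subset of $(-1,1)^k$, and $W$ has degree $\pm2$. Subtract a small regular value from $W$. The result lies in $V^k$ and has two nondegenerate zeros with $\det J_1\det J_2>0$.

For $k=3$, this inequality prevents $J_2$ from being a negative multiple of $J_1$. For $k\ge4$, both matrices have the positive diagonal entry $2\,\partial p_4/\partial z_4$. In either case Lemma~\ref{lem:sinks} applies.
\end{proof}

\subsection{Two switching manifolds}
Let $k=2$. On $U$, write $\lambda_{(1,1)}=C(p_1,p_2)$. The other weights are $p_1-C$, $p_2-C$ and $1-p_1-p_2+C$. So $\lambda(U)$ is an affine image of the graph of $C$, and
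\begin{equation}\label{eq:frechet}
\max(0,p_1+p_2-1)\le C\le\min(p_1,p_2).
\end{equation}
Call a point of $U$ a \emph{saddle point of $\lambda$} if the Hessian of $C$ has negative determinant there.

\begin{proposition}\label{prop:quadric}
Suppose that $\lambda$ is not robustly ambiguous. Then it has saddle points. Near each of them there are smooth local coordinates $(u,v)$ and a smooth function $\rho>0$ such that
\begin{equation}\label{eq:segre}
V=\rho\cdot\operatorname{span}(1,u,v,uv).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the restriction $f$ of $C$ to any chord of the open square is convex or concave.}

Let $f''(t_0)>0$. We claim that the tangent at $t_0$ lies below $f$ on the whole chord. Put
\[
\Phi_t(s)=f(s)-f(t)-f'(t)(s-t).
\]
If the claim fails, then $\Phi_t$ has a zero $s\ne t$ for all $t$ near $t_0$. Since $\partial_t\Phi_t(s)=-f''(t)(s-t)\ne0$, Sard's theorem gives such a $t$ for which this zero is simple. For small $\delta>0$, the function $\Phi_t-\delta$ then has a simple zero near $s$. It also has two simple zeros near $t$, with opposite slopes.

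Define $W\in V^2$ as follows. Its first component is a nonzero affine function of $p$ that vanishes on the chord. Its second component is $C$ minus an affine function of $p$, chosen to restrict to $\Phi_t-\delta$. Then $W$ has three nondegenerate zeros. One of the two near $t$ has the same sign of Jacobian determinant as the one near $s$. As $\delta\to0$, the Jacobian matrix at the former tends to a matrix of rank one, and that at the latter tends to an invertible matrix. So they are not proportional for small $\delta$. Lemma~\ref{lem:sinks} gives a contradiction, which proves the claim.

By continuity, the tangent lies below $f$ at every point of the closure of $\{f''>0\}$. Likewise it lies above $f$ at every point of the closure of $\{f''<0\}$. If both closures were nonempty, we could choose a point in each with $f''=0$ between them. Their common tangent would lie both above and below $f$, so $f$ would be affine. This contradiction completes Step 1.

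\emph{Step 2: saddle points exist.} Otherwise the Hessian of $C$ is semidefinite everywhere. Suppose that its trace is positive on one open set and negative on another. For almost every pair of points from these two sets, the direction joining them is in the kernel of neither Hessian. This contradicts Step 1. So $C$ is convex or concave on the square.

By \eqref{eq:frechet}, $C$ extends continuously to the closed square. Each bound in \eqref{eq:frechet} agrees with $C$ at the corners and is affine on either side of a diagonal. So a convex $C$ equals the lower bound, and a concave $C$ equals the upper bound. Neither bound is smooth, which contradicts (R2).

\emph{Step 3: the graph is a quadric near a saddle point.} A null direction of the Hessian is a limit both of positive and of negative directions. By Step 1, $C$ is affine along the chord in that direction. So, near a saddle point, the graph is covered by two transverse families of straight lines.

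Three nearby lines of the first family are pairwise skew, since otherwise the second family would fill a piece of a plane. The lines meeting three pairwise skew lines lie on a smooth ruled quadric. Hence $V$ has a basis $e_0,\dots,e_3$ with $e_0e_3=e_1e_2$ and $e_0>0$ near the point. Put $\rho=e_0$, $u=e_1/e_0$ and $v=e_2/e_0$. Then $(u,v)$ are local coordinates, because $\lambda$ is an immersion on $U$.
\end{proof}

\section{Saddle-node bifurcations and rigidity}\label{sec:rigid}

Proposition~\ref{prop:quadric} says nothing about how $u$ and $v$ depend on $z$. We now show that limit cycles determine this dependence.

\subsection{A degenerate Hopf bifurcation}
Consider, near the origin, the smooth family
\begin{equation}\label{eq:nearham}
\dot x=-Q_\delta+\delta\tau_1P_\delta,\qquad\dot y=P_\delta+\delta\tau_2Q_\delta ,
\end{equation}
where
\[
P_\delta=P(x)+\delta P_1(x,y)+O(\delta^2),\qquad Q_\delta=Q(y)+\delta Q_1(x,y)+O(\delta^2).
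\]
We assume that $P_\delta$ and $Q_\delta$ vanish at the origin and have linear parts $x$ and $y$. All data, including the constants $\tau_1$ and $\tau_2$, may depend smoothly on a parameter $\nu\in\R^2$. Put
\[
H=\int_0^xP+\int_0^yQ,\qquad K=\tau_1P'+\tau_2Q'+\partial_yP_1-\partial_xQ_1 .
\]
For a smooth function $\varphi$, let $\av\varphi$ be the asymptotic series, as $s\to\infty$, of
\[
\iint\varphi\,e^{-sH}\Big/\iint e^{-sH},
\]
where the integrals are over a small fixed square. This average factorizes on products $\varphi_1(x)\varphi_2(y)$. Integration by parts gives
\begin{equation}\label{eq:parts}
\av{\varphi'(x)}=s\av{P\varphi},
\end{equation}
and similarly in $y$. Write $\av K=m_0+m_1s^{-1}+m_2s^{-2}+\cdots$.

\begin{lemma}\label{lem:bautin}
Suppose that at some $\nu_*$
\[
m_0=m_1=0,\qquad m_2\ne0,\qquad\tau_1\ne0,\qquad\det\partial_\nu(m_0,m_1)\ne0 .
\]
Then \eqref{eq:nearham} has a saddle-node bifurcation of limit cycles, for small $\delta>0$ and $\nu$ near $\nu_*$. Moreover, for some such $\delta$ and $\nu$, the origin is a hyperbolic focus and there is a hyperbolic cycle $\gamma$ of the same stability with $\oint_\gamma P_\delta Q_\delta\,dt\ne0$.
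\end{lemma}

\begin{proof}
By Green's formula, the change of $H$ over one turn starting at $H=h>0$ is $\delta M(h)+O(\delta^2)$, where
\[
M(h)=\iint_{H\le h}K=i_1h+i_2h^2+i_3h^3+O(h^4).
\]
By the Morse lemma, $M$ is smooth in $(h,\nu)$ up to $h=0$. We have
\[
\iint Ke^{-sH}\sim\sum_jj!\,i_js^{-j},\qquad\iint e^{-sH}\sim2\pi s^{-1}\bigl(1+O(s^{-1})\bigr).
\]
So $(i_1,i_2,i_3)$ is obtained from $(m_0,m_1,m_2)$ by an invertible lower triangular matrix. At $\nu_*$ we thus have $i_1=i_2=0$ and $i_3=\iota\ne0$, and $(i_1,i_2)$ are local coordinates for $\nu$.

For $|r|\le\frac14$ and small $h_0>0$, choose $\nu$ so that $i_1=\iota h_0^2(1-r)$ and $i_2=-2\iota h_0$. Then
\[
h_0^{-3}M(h_0\hat h)\longrightarrow\iota\,\hat h\bigl((\hat h-1)^2-r\bigr)\qquad(h_0\to0),
\]
with all derivatives in $r$ and $\hat h\in[0,2]$. Fix $h_0$ small and then take $\delta$ small. The implicit function theorem gives a nondegenerate saddle-node of cycles near $(\hat h,r)=(1,0)$. For $r=\frac14$ it gives a hyperbolic cycle $\gamma$ near $\hat h=\frac32$. The characteristic exponent of $\gamma$ and the trace $\delta i_1/2\pi$ at the origin both have the sign of $\iota$.

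Finally $Q_\delta=\delta\tau_1P_\delta-\dot x$, so
\[
\oint_\gamma P_\delta Q_\delta\,dt=\delta\tau_1\oint_\gamma P_\delta^2\,dt-\oint_\gamma P_\delta\,dx=\delta\iint_{H\le h}(\tau_1P'+\partial_yP_1)+O(\delta^2),
\]
where $h$ is the zero of $M$ corresponding to $\gamma$. The integrand equals $\tau_1\ne0$ at the origin. So the integral is nonzero when $h_0$ is small.
\end{proof}

We apply the lemma as follows. Suppose that \eqref{eq:segre} holds near $z_0$, and let $(x,y)$ be affine coordinates centred at $z_0$. Let $P_\delta$ and $Q_\delta$ be M\"obius functions of $u$ and of $v$, respectively. Let $\tilde\rho>0$ be the product of $\rho$ and their two denominators. Then
\[
\tilde\rho P_\delta,\quad\tilde\rho Q_\delta,\quad\tilde\rho P_\delta Q_\delta\ \in V .
\]
So \eqref{eq:nearham}, multiplied by $\pm\tilde\rho$, is a layer problem. We choose the sign so that the focus and $\gamma$ attract. The function $\tilde\rho P_\delta Q_\delta\in V$ vanishes at the focus. Its integral over $\gamma$ in the time of the layer problem is $\oint_\gamma P_\delta Q_\delta\,dt\ne0$. The two modes therefore have different mean weights. Thus \emph{the hypotheses of Lemma~\ref{lem:bautin} imply that $\lambda$ is robustly ambiguous}.

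\subsection{Separation of variables}

\begin{lemma}\label{lem:straight}
Suppose that $\lambda$ is not robustly ambiguous and that \eqref{eq:segre} holds on a small disc. Then $u=u(x)$ and $v=v(y)$ for some linear coordinates $(x,y)$.
\end{lemma}

\begin{proof}
Fix $z_0$ in the disc. Choose affine coordinates centred at $z_0$, and replace $u$ and $v$ by M\"obius functions of themselves, so that
\[
u=x+\alpha_1y^2+\beta_1xy+O(3),\qquad v=y+\alpha_2x^2+\beta_2xy+O(3).
\]
We claim that all four coefficients vanish. Suppose not. Dividing both $y$ and $v$ by $c>0$ replaces $(\alpha_1,\beta_1,\alpha_2,\beta_2)$ by $(c^2\alpha_1,c\beta_1,\alpha_2/c,\beta_2)$. So we may assume that
\begin{equation}\label{eq:scale}
(2\alpha_1+\beta_2,\;2\alpha_2+\beta_1)\ne(0,0).
\end{equation}

Magnify the coordinates by $1/\delta$ and take
\[
P_\delta=P\bigl(u(\delta x,\delta y)/\delta\bigr),\qquad Q_\delta=Q\bigl(v(\delta x,\delta y)/\delta\bigr),
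\]
where $P(x)=x/(1+\kappa_1x)$ and $Q(y)=y/(1+\kappa_2y)$. Let $\nu=(\tau_1,\tau_2)$. Then
\[
K=P'(x)(\tau_1+2\alpha_1y+\beta_1x)+Q'(y)(\tau_2-2\alpha_2x-\beta_2y).
\]
We have $P'=(1-\kappa_1P)^2$ and $xP'=P-\kappa_1P^2$. Using \eqref{eq:parts} with $\varphi=1$, $P$ and $1+\kappa_1x$, we obtain
\begin{equation}\label{eq:moments}
\av P=0,\qquad\av{P'}=\frac s{s-\kappa_1^2},\qquad\av{xP'}=\frac{-\kappa_1}{s-\kappa_1^2},\qquad\av x=\frac{\kappa_1}s .
\end{equation}
The same formulas hold in $y$. Therefore
\[
\av K=\tau_1+\tau_2+\frac{\tau_1\kappa_1^2+c_1}{s-\kappa_1^2}+\frac{\tau_2\kappa_2^2+c_2}{s-\kappa_2^2},
\]
with $c_1=2\alpha_1\kappa_2-\beta_1\kappa_1$ and $c_2=\beta_2\kappa_2-2\alpha_2\kappa_1$.

If $\kappa_1^2\ne\kappa_2^2$, the equations $m_0=m_1=0$ have the nondegenerate solution
\[
\tau_1=-\tau_2=\frac{(2\alpha_2+\beta_1)\kappa_1-(2\alpha_1+\beta_2)\kappa_2}{\kappa_1^2-\kappa_2^2}.
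\]
At this solution
\[
m_2=-c_1\kappa_2^2-c_2\kappa_1^2=2\alpha_2\kappa_1^3-\beta_2\kappa_1^2\kappa_2+\beta_1\kappa_1\kappa_2^2-2\alpha_1\kappa_2^3 .
\]
This cubic form is not zero. Together with \eqref{eq:scale}, this gives $m_2\ne0$ and $\tau_1\ne0$ for generic $(\kappa_1,\kappa_2)$. Lemma~\ref{lem:bautin} then yields a contradiction, and the claim is proved.

The claim says that the Hessian of the original function $u$ at $z_0$ is a multiple of $du\otimes du$. So the direction of $du$ has zero derivative at $z_0$. As $z_0$ was arbitrary, this direction is constant. The same holds for $v$.
\end{proof}

\subsection{The Schwarzian derivative}
Let $Su=u'''/u'-\frac32(u''/u')^2$. This is unchanged when $u$ is replaced by a M\"obius function of $u$.

\begin{lemma}\label{lem:schwarz}
Suppose that \eqref{eq:segre} holds on a disc, with $u=u(x)$ and $v=v(y)$ in linear coordinates. If $Su$ or $Sv$ is not constant, then $\lambda$ is robustly ambiguous, and a family of its layer problems has a saddle-node bifurcation of limit cycles.
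\end{lemma}

\begin{proof}
Write $S_1=Su$ and $S_2=Sv$. Centre the coordinates at a point where $(S_1',S_2')\ne0$. For any $n_1\in\R$ there is a M\"obius function $P$ of $u$ with $P(0)=0$, $P'(0)=1$ and $P''(0)=n_1$. Define $Q$ from $v$ in the same way, with $Q''(0)=n_2$. Take $P_\delta=P$, $Q_\delta=Q$, $\tau_1=1$ and $\nu=(\tau_2,n_2)$. Then $K=P'+\tau_2Q'$.

Write $P'=\psi(P)$ with $\psi(t)\sim1+\psi_1t+\psi_2t^2+\cdots$, so that $\psi_1=n_1$. Laplace's method gives $\av{P^j}=O(s^{-\lceil j/2\rceil})$. By \eqref{eq:parts}, $\av P=0$ and $s\av{P^{j+1}}=j\av{P^{j-1}\psi(P)}$. Modulo $O(s^{-3})$ it follows that
\[
\av{P^2}=s^{-1}+\psi_2s^{-2},\qquad\av{P^3}=2\psi_1s^{-2},\qquad\av{P^4}=3s^{-2},
\]
and hence
\[
\av{P'}=1+\psi_2s^{-1}+(\psi_2^2+2\psi_1\psi_3+3\psi_4)s^{-2}.
\]
Now $S_1=(\psi\psi''-\frac12\psi'^2)\circ P$ and $S_1'=(\psi^2\psi''')\circ P$. At the origin this gives
\[
S_1=2\psi_2-\tfrac12\psi_1^2,\qquad S_1'=6\psi_3,\qquad S_1''=12\psi_1\psi_3+24\psi_4 .
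\]
With $E_j=\frac12S_j+\frac14n_j^2$, and all values taken at the origin, we obtain
\[
\av{P'}=1+E_1s^{-1}+\bigl(E_1^2+\tfrac1{12}n_1S_1'+\tfrac18S_1''\bigr)s^{-2}+O(s^{-3}),
\]
and similarly for $\av{Q'}$.

Choose nonzero $n_1,n_2$ with $E_1=E_2$, and put $\tau_2=-1$. Then $m_0=m_1=0$, $\det\partial_\nu(m_0,m_1)=-n_2/2\ne0$, and
\[
m_2=\tfrac1{12}(n_1S_1'-n_2S_2')+\tfrac18(S_1''-S_2'').
\]
The signs of $n_1$ and $n_2$ can be changed independently without affecting $E_1=E_2$. Since $(S_1',S_2')\ne0$, one of the four choices gives $m_2\ne0$. Lemma~\ref{lem:bautin} now applies.
\end{proof}

\subsection{From local to global}

\begin{lemma}\label{lem:global}
Suppose that $\lambda$ has a saddle point. Suppose that near every saddle point \eqref{eq:segre} holds with $u=u(x)$ and $v=v(y)$ in linear coordinates, and with $Su$ and $Sv$ constant. Then $\lambda$ is a Gibbs regularization.
\end{lemma}

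\begin{proof}
A function with constant Schwarzian $S$ is a quotient of two independent solutions of $\varphi''+\frac12S\varphi=0$. Fix a saddle point, and let $\mathcal E_1,\mathcal E_2$ be the solution spaces belonging to $u$ and $v$. Near that point we have $[\lambda]=[g]$ as maps to $\R P^3$, where $(g_\sigma)$ is a basis of $\mathcal E_1\otimes\mathcal E_2$. Since Wronskians do not vanish, $[g]$ is defined on all of $\R^2$. It is an analytic local diffeomorphism into a smooth ruled quadric.

In particular, $\lambda$ is analytic on the open set of saddle points. So $[\lambda]=[g]$ on the component $O$ of this set that contains our point. At a boundary point of $O$ in $U$ the two maps would have the same $2$-jet, and so that point would again be a saddle point. Since $U$ is connected, $O=U$.

Next, $U=\R^2$. Otherwise let $z_1$ be a boundary point of $U$. By (R2), $p(z_1)$ lies on the boundary of the square, so two weights vanish at $z_1$. They are nonnegative and $C^1$, so their differentials vanish too. Thus $d\lambda(z_1)$ has rank at most one. By continuity, this contradicts the fact that $[g]$ is an immersion.

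Hence $\lambda_\sigma=g_\sigma/\sum g_{\sigma'}$ on $\R^2$, and we may assume that all $g_\sigma\ge0$. For fixed $y$, the nonnegative functions $g_\sigma(\cdot,y)$ span $\mathcal E_1$. This excludes the trigonometric case and the case $\mathcal E_1=\operatorname{span}(1,x)$. The same holds for $\mathcal E_2$. So there are independent linear forms $\ell_1,\ell_2$ and an invertible matrix $(c_{\sigma\sigma'})$ such that
\[
g_\sigma=\sum_{\sigma'}c_{\sigma\sigma'}\exp(\sigma_1'\ell_1+\sigma_2'\ell_2).
\]
On the sector $\{\sigma'_1\ell_1>0,\ \sigma'_2\ell_2>0\}$, the term $\sigma'$ dominates at infinity. So the column $\sigma'$ is nonnegative, and on that sector $\lambda(z/\epsilon)$ converges to this column divided by its sum. By (R1), each of the four sectors meets only one open quadrant. Hence the sectors are the quadrants. After relabelling, $\ell_j=\theta_jz_j$ with $\theta_j>0$, and $(c_{\sigma\sigma'})$ is diagonal with positive entries. This is \eqref{eq:gibbs}.
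\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}(b)]
Gibbs regularizations are unambiguous by Theorem~\ref{thm:gibbs}. Conversely, suppose that $\lambda$ is not robustly ambiguous. Proposition~\ref{prop:quadric} and Lemmas \ref{lem:straight} and~\ref{lem:schwarz} give the hypotheses of Lemma~\ref{lem:global}. So $\lambda$ is a Gibbs regularization.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:product}]
A product regularization is of Gibbs type exactly when $(1+\phi_j)/(1-\phi_j)$ is a multiple of $e^{2\theta_js}$, which is (iii). So (i) and (iii) are equivalent. By Theorem~\ref{thm:gibbs}, (iii) implies (ii). For a product, $C=p_1p_2$, and \eqref{eq:segre} holds on $U$ with $u=\phi_1(z_1)$ and $v=\phi_2(z_2)$. So (ii) implies (iii), by Lemmas \ref{lem:schwarz} and~\ref{lem:global}.

For a convolution, $p_1$ is independent of $z_2$. For Gibbs weights this means $c_{(1,1)}c_{(-1,-1)}=c_{(1,-1)}c_{(-1,1)}$, so that $\lambda$ is a product. The kernel is then $\partial_1\partial_2\lambda_{(1,1)}$, which has the stated form. Conversely, that kernel produces (iii).
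\end{proof}

\begin{remark}
The ramp $\phi(s)=\max(-1,\min(s,1))$, used in \cite{GH}, is not $C^1$. It is robustly ambiguous too. In \eqref{eq:nearham} take $P_\delta=4\phi(x)$, $Q_\delta=Q=\phi(y)/(1+\kappa\phi(y))$, $\tau_1=-c/4$ and $\tau_2=1$. For $0<h\le1$ the ovals lie in $|x|<1$, and $M(h)$ is the area of $\{H\le h\}$ times $R(h)-c$. Here $R(h)$ is the mean of $Q'$ over $\{H\le h\}$.

For small $\kappa\ne0$ we have $R(0)=1$, $R(h)>1$ for small $h>0$ by \eqref{eq:moments}, and $R(1)<1$. Take $c>1$ to be a regular value of $R$ close to $1$, different from its values on the ovals tangent to $|y|=1$. For small $\delta>0$ there are then a hyperbolic stable focus and a hyperbolic stable cycle. On the cycle, $\oint P_\delta Q_\delta\,dt=\delta\tau_1\oint P_\delta^2\,dt\ne0$, so their mean weights differ.
\end{remark}

\section{The two-fold}\label{sec:twofold}

We find coordinates in which both families of orbits are invariant under a common translation, transverse to the switching line. Proposition~\ref{prop:E} then applies without any truncation.

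\begin{proof}[Proof of Theorem \ref{thm:twofold}]
All constructions are local and smooth in $\mu$. Since $\Omega\ne0$, the set $\mathcal T=\{\det(X^-,X^+)=0\}$ is a smooth curve $x=x_T(y,\mu)$. It is transverse to $X^\pm$. Let $H^\pm$ be the first integral of $X^\pm$ that equals $y$ on $\mathcal T$.

On $\mathcal T$, the forms $dH^\pm$ have the same kernel and agree on the tangent to $\mathcal T$. So $H^+-H^-$ vanishes on $\mathcal T$ together with its differential. At the origin $dH^\pm=dy$ and $\partial_x^2H^\pm=-\partial_xX_2^\pm/X_1^\pm\ne0$. Therefore
\[
\partial_x^2(H^+-H^-)=-\frac{\Omega}{X_1^+X_1^-}>0 .
\]
Hence $H^+-H^-=\xi^2/2$ for a smooth function $\xi$ with $\partial_x\xi>0$.

On $\{y=0\}$, write $H^+=S(\xi,\mu)$, and put $\eta=H^+-S(\xi,\mu)$. Since $\partial_\xi S(0,0)=0$, the pair $(\xi,\eta)$ is a coordinate system and $\eta/y$ is smooth and positive. With primes denoting $\partial_\xi$, we have in these coordinates
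\[
X^+=m^+\,(1,\,-S'),\qquad X^-=m^-\,(1,\,\xi-S'),\qquad m^+m^-<0 .
\]
Write $m^+/m^-=b(\xi,\mu)\exp\bigl(\eta\,r(\xi,\eta,\mu)\bigr)$ with $b<0$ and $r$ smooth. Define $\varrho$ by
\[
2\varrho y=\eta\,(1-\epsilon r).
\]
The ratio of the weights of $X^+$ and $X^-$ is $e^{2\varrho y/\epsilon}=e^{\eta/\epsilon}e^{-\eta r}$. So, in the variables $(\xi,\eta/\epsilon)$ and up to a nonvanishing factor, the regularized vector field is exactly \eqref{eq:E}, with this $b$ and
\[
a=1,\qquad c=(\xi-S')/\epsilon,\qquad d=-bS'/\epsilon .
\]
We compute
\[
D=-\frac{b\,\xi}\epsilon,\qquad\frac ND=\frac{n(\xi)}\xi,\qquad n=S'-\epsilon\,\frac{b'}b .
\]
This has the form required in Proposition~\ref{prop:E}, with $P=\xi$, $\alpha=n(0)$ and $R=(n(\xi)-n(0))/\xi$. The function $R$ is smooth in $(\xi,\mu,\epsilon)$, including at $\epsilon=0$. At $\xi=\mu=\epsilon=0$ we have $R'=\frac12S'''(0,0)$.

It remains to check that $S'''(0,0)\ne0$. For $\mu=0$, the restrictions of $H^\pm$ to $\{y=0\}$ are
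\[
\tfrac12s^\pm\xi^2+\tfrac16S'''(0,0)\,\xi^3+O(\xi^4),\qquad s^\pm\ne0 .
\]
The associated involutions are $\xi\mapsto-\xi-\frac{S'''(0,0)}{3s^\pm}\xi^2+O(\xi^3)$. If $S'''(0,0)=0$, their composition is the identity up to $O(\xi^3)$. In the coordinate $x$, the same composition is $x+(A^--A^+)x^2+O(x^3)$. So genericity gives $S'''(0,0)\ne0$.

Hence $R'$ has no zero on a fixed $\xi$-interval, for all small $\mu$ and $\epsilon$. Proposition~\ref{prop:E}(i) completes the proof.
\end{proof}

\section{Discussion and Conclusions}\label{sec:concl}

Requiring a regularization to select at most one stable sliding velocity determines the regularization almost completely. For one switching manifold the requirement is empty. For two it forces Gibbs weights: the equilibria force the weights onto a quadric, and the limit cycles force its exponential parametrization. For three or more it cannot be met. This gives a mathematical reason to prefer $\tanh$ or Hill functions in models with two simultaneous switches.

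The results also answer the question of \cite{KH} on saddle-node bifurcations. At a given generic two-fold they can be avoided, if the layer is adapted to the system. At an intersection of two switching manifolds, every product regularization other than $\tanh$ produces them for some system.

Two limitations should be noted. First, uniqueness refers to one fixed regularization. The selected mode may depend on the constants in \eqref{eq:gibbs}, and a solution outside its basin may leave $\Lambda$; compare \cite{AEG}. Second, Theorem~\ref{thm:class} quantifies over all PWS systems. It does not decide which regularizations are unambiguous on a restricted class, such as nodally attracting intersections.

\begin{thebibliography}{99}
\bibitem{AS} J.~C. Alexander and T.~I. Seidman, \emph{Sliding modes in intersecting switching surfaces, I: Blending}, Houston J. Math. 24 (1998), 545--569.
\bibitem{AEG} A. And\`o, R. Edwards and N. Guglielmi, \emph{Nonuniqueness phenomena in discontinuous dynamical systems and their regularizations}, arXiv:2307.12923.
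\bibitem{BLS} C. Bonet-Rev\'es, J. Larrosa and T. M-Seara, \emph{Regularization around a generic codimension one fold-fold singularity}, arXiv:1605.02376.
\bibitem{BPS} C.~A. Buzzi, D. Panazzolo and P.~R. da Silva, \emph{Piecewise smooth dynamical systems regularized by convolution}, arXiv:2601.00697.
\bibitem{DE} L. Dieci and C. Elia, \emph{Piecewise smooth systems near a co-dimension 2 discontinuity manifold: can one say what should happen?}, arXiv:1508.02639.
\bibitem{DG} L. Dieci and N. Guglielmi, \emph{Regularizing piecewise smooth differential systems: co-dimension 2 discontinuity surface}, J. Dynam. Differential Equations 25 (2013), 71--94.
\bibitem{Fen} N. Fenichel, \emph{Geometric singular perturbation theory for ordinary differential equations}, J. Differential Equations 31 (1979), 53--98.
\bibitem{Fil} A.~F. Filippov, \emph{Differential Equations with Discontinuous Righthand Sides}, Kluwer, 1988.
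\bibitem{GH} N. Guglielmi and E. Hairer, \emph{Classification of hidden dynamics in discontinuous dynamical systems}, SIAM J. Appl. Dyn. Syst. 14 (2015), 1454--1477.
\bibitem{HK} R. Huzak and K.~U. Kristiansen, \emph{The number of limit cycles for regularized piecewise polynomial systems is unbounded}, arXiv:2109.07759.
\bibitem{Jef} M.~R. Jeffrey, \emph{Dynamics at a switching intersection: hierarchy, isonomy, and multiple sliding}, SIAM J. Appl. Dyn. Syst. 13 (2014), 1082--1105.
\bibitem{KK} P. Kaklamanos and K.~U. Kristiansen, \emph{Regularization and geometry of piecewise smooth systems with intersecting discontinuity sets}, SIAM J. Appl. Dyn. Syst. 18 (2019); arXiv:1909.09810.
\bibitem{Koo} R.~E. Kooij, \emph{Cubic systems with four real line invariants}, Math. Proc. Cambridge Philos. Soc. 118 (1995), 7--19.
\bibitem{KH} K.~U. Kristiansen and S.~J. Hogan, \emph{Regularizations of two-fold bifurcations in planar piecewise smooth systems using blowup}, SIAM J. Appl. Dyn. Syst. 14 (2015); arXiv:1502.06210.
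\bibitem{PK} E. Plahte and S. Kj{\o}glum, \emph{Analysis and generic properties of gene regulatory networks with graded response functions}, Physica D 201 (2005), 150--176.
\bibitem{PR} L.~S. Pontryagin and L.~V. Rodygin, \emph{Approximate solution of a system of ordinary differential equations involving a small parameter in the derivatives}, Soviet Math. Dokl. 1 (1960), 237--240.
\bibitem{ST} J. Sotomayor and M.~A. Teixeira, \emph{Regularization of discontinuous vector fields}, in International Conference on Differential Equations (Lisboa, 1995), World Scientific, 207--223.
\bibitem{Sou} A.~R. Sourour, \emph{A factorization theorem for matrices}, Linear and Multilinear Algebra 19 (1986), 141--147.
\bibitem{ZK} A. Zegeling and R.~E. Kooij, \emph{Uniqueness of limit cycles in polynomial systems with algebraic invariants}, Bull. Austral. Math. Soc. 49 (1994), 7--20.
\bibitem{Zha} Zhang Zhifen, \emph{Proof of the uniqueness theorem of limit cycles of generalized Li\'enard equations}, Appl. Anal. 23 (1986), 63--76.
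\end{thebibliography}

\end{document}
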